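\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, fullpage, mathtools, booktabs, hyperref}
\usepackage[noabbrev, capitalize]{cleveref}

\title{The optimal bound on median eigenvalues of graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\pdet}{pdet}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\quadand}{\quad\text{and}\quad}

\begin{document}

\maketitle

\begin{abstract}
We prove that for every integer $d \ge 3$, the median eigenvalues of a graph of maximum degree $d$ have absolute value at most $\sqrt{d-1}$. This settles a conjecture of Mohar, which Acharya, Jiang, and Zhang had reduced to $64$ values of $d$, the smallest being $d=4$. The bound is attained whenever $d-1$ is a prime power. The proof combines spectral moments at individual vertices with Smyth's method of auxiliary functions. For $d \le 41$ it ends in a finite list of explicit inequalities in one real variable.
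\end{abstract}

\section{Introduction} \label{sec:intro}

In H\"uckel theory, the energies of the highest occupied and the lowest unoccupied orbital of a molecule are read off from the middle of the spectrum of its graph. Let $G$ be a simple graph on $n$ vertices whose adjacency matrix $A$ has eigenvalues $\lambda_1 \ge \dots \ge \lambda_n$. Its \emph{median eigenvalues} are $\lambda_h$ and $\lambda_\ell$, where
\[
    h = \lfloor (n+1)/2 \rfloor \quadand \ell = \lceil (n+1)/2 \rceil.
\]

Fowler and Pisanski~\cite{FP10} asked how large these can be in graphs of maximum degree three. Mohar~\cite{M15} showed that they lie in $[-\sqrt2,\sqrt2]$, and Acharya, Jeter, and Jiang~\cite{AJJ25} showed that among connected graphs only the Heawood graph has a median eigenvalue outside $[-1,1]$. For maximum degree $d$, Mohar~\cite{M15} obtained the bound $\sqrt d$ and conjectured the bound $\sqrt{d-1}$, which is attained by the incidence graph of a projective plane of order $d-1$. The bipartite case is due to Mohar and Tayfeh-Rezaie~\cite{MT15}.

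The closest earlier work is that of Acharya, Jiang, and Zhang~\cite{AJZ26}. They proved the conjectured upper bound for all $d$. They proved the lower bound for triangle-free graphs, for $d \ge 75$, and when $d-1$ is a perfect square. This leaves $64$ values of $d$, and they stated the case $d = 4$ as a separate conjecture. Chen, Wang, and Zhang~\cite{CWZ26} later gave stronger bounds under additional sparsity or excluded-minor hypotheses.

Here we prove Mohar's conjecture in full.

\begin{theorem} \label{thm:main}
    For every integer $d \ge 3$, the median eigenvalues of every graph of maximum degree $d$ lie in $[-\sqrt{d-1}, \sqrt{d-1}]$.
\end{theorem}

\begin{corollary}
    If $d-1$ is a prime power, then the largest absolute value of a median eigenvalue of a graph of maximum degree $d$ is exactly $\sqrt{d-1}$. \qed
\end{corollary}

We use the following known cases.

\begin{theorem} \label{thm:known}
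    Let $G$ be a graph of maximum degree $d \ge 3$.
    \begin{enumerate}
        \item[(a)] \textup{(\cite[Theorem 1.1]{AJZ26})} We have $\lambda_h \le \sqrt{d-1}$.
        \item[(b)] \textup{(\cite[Theorem 1.3]{AJZ26})} If $d-1$ is a perfect square, then $\lambda_\ell \ge -\sqrt{d-1}$.
        \item[(c)] \textup{(\cite{M15})} If $d = 3$, then $\lambda_\ell \ge -\sqrt{2}$.
    \end{enumerate}
\end{theorem}

If $\lambda_\ell < -\sqrt{d-1}$, then at least $n-\ell+1 \ge n/2$ eigenvalues are less than $-\sqrt{d-1}$. So \cref{thm:main} follows from \cref{thm:known} and the next result.

\begin{theorem} \label{thm:count}
    Let $d \ge 4$ be an integer such that $d-1$ is not a perfect square. Every $n$-vertex graph of maximum degree at most $d$ has fewer than $n/2$ eigenvalues less than $-\sqrt{d-1}$.
\end{theorem}

Two ideas come from \cite{AJZ26}: a lower bound on the fourth moment, which goes back to van Dam, Haemers, and Koolen~\cite{DHK14}, and the integrality of the product of the nonzero numbers $\lambda_i^2-(d-1)$. We add three ingredients. First, we use several integer polynomials at once, following the method of auxiliary functions that Smyth~\cite{S84} developed for totally real algebraic integers. Second, we apply the moment estimates one vertex at a time, which lets us exploit that the number of closed walks of length three at a vertex is even. Third, we show that if an auxiliary polynomial vanishes at many eigenvalues, then its values at the other eigenvalues have an exponentially large product.

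\Cref{sec:moments} contains the moment estimates, and \cref{sec:auxiliary} turns them into a criterion for \cref{thm:count}. \Cref{sec:large} treats all $d \ge 42$ at once. \Cref{sec:pdet} supplies the third ingredient, and \cref{sec:small} treats $d \le 41$, with the numerical part deferred to \cref{sec:numerics}. \Cref{sec:remarks} contains some remarks.

\section{Moments at a vertex} \label{sec:moments}

From now on $d$ is as in \cref{thm:count}, $G$ has $n$ vertices and maximum degree at most $d$, and $\log$ is the natural logarithm. Set
\[
    \theta = \sqrt{d-1}, \qquad S(x) = x^2-\theta^2, \qquad N = S(d) = d^2-d+1.
\]
Let $n_-$ be the number of eigenvalues less than $-\theta$. Write $d_v$ for the degree of a vertex $v$, and $c_{uv}$ for the number of common neighbors of $u$ and $v$. Put
\[
    e_v = d-d_v, \qquad t_v = (A^3)_{vv}, \qquad g_v = \sum_{u \ne v} c_{uv}(c_{uv}-1).
\]
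Both $g_v$ and $t_v$ are even, the latter being twice the number of triangles at $v$.

Fix $\kappa > 0$ and put $K = 4\theta^2+\kappa$. To real parameters $\gamma, \zeta, \xi, \nu$ we associate the polynomial
\begin{equation} \label{eq:P}
    P(x) = (x-\theta)^2 + \gamma + \nu(x-\theta) + S(x)\bigl(\zeta + \xi(x-\theta) - \mu S(x)\bigr),
\end{equation}
where
\begin{equation} \label{eq:mu}
    \mu = \frac{1+\gamma+\zeta-\nu\theta+\xi(t-\theta)-\kappa/2}{N}
    \quadand
    t = \begin{cases} 2\lceil d/2\rceil & \text{if } \xi < 0, \\ 2\lceil d/2\rceil-2 & \text{if } \xi \ge 0. \end{cases}
\end{equation}
Consider a function $W$ that is either one such polynomial with $\xi = 0$, or the pointwise minimum of two such polynomials with the same $\kappa$, one with $\xi<0$ and one with $\xi>0$. Let $\mu_*$ and $\mu^*$ be the smallest and largest values of $\mu$ involved. We call $W$ a \emph{test function} if
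\begin{equation} \label{eq:admissible}
    \mu_* > 0 \quadand 1+\zeta-\xi\theta \ge (2d+1)\mu^* + \tfrac14 \ \text{ for each polynomial involved}.
\end{equation}

\begin{lemma} \label{lem:moments}
    Every test function $W$ satisfies
    \[
        \sum_i W(\lambda_i) \le \frac{Kn}{2} - \rho, \qquad\text{where } \rho = \sum_v \Bigl(\mu_* g_v + \frac{e_v}{4}\Bigr) \ge 0.
    \]
\end{lemma}

\begin{proof}
    The matrix $S(A)$ has diagonal entries $1-e_v$ and off-diagonal entries $c_{uv}$. Moreover $\sum_{u \ne v} c_{uv} = d_v(d-1) - \sum_{u \sim v} e_u$. Hence
    \begin{align*}
        \bigl((A-\theta I)^2\bigr)_{vv} &= 2\theta^2+1-e_v, \\
        \bigl((A-\theta I)S(A)\bigr)_{vv} &= t_v - \theta(1-e_v), \\
        \bigl(S(A)^2\bigr)_{vv} &= N - (d+1)e_v + e_v^2 + g_v - \textstyle\sum_{u \sim v} e_u.
    \end{align*}
    Substituting these into \eqref{eq:P} and using \eqref{eq:mu}, we get
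    \[
        P(A)_{vv} = \frac K2 + \xi(t_v-t) - \mu g_v - \bigl(1+\zeta-\xi\theta-(d+1)\mu\bigr)e_v - \mu e_v^2 + \mu\sum_{u \sim v} e_u.
    \]
    As $t_v$ is even, either $t_v \ge 2\lceil d/2\rceil$ or $t_v \le 2\lceil d/2\rceil-2$. So one of the polynomials defining $W$, say $P_v$, has $\xi(t_v-t) \le 0$. Since $P_v \ge W$ on $\mathbb{R}$, the matrix $P_v(A)-W(A)$ is positive semidefinite. By \eqref{eq:admissible},
    \[
        W(A)_{vv} \le P_v(A)_{vv} \le \frac K2 - \mu_* g_v - \Bigl(d\mu^*+\frac14\Bigr)e_v + \mu^*\sum_{u \sim v} e_u.
    \]
    Now sum over $v$, and use $\sum_v\sum_{u \sim v} e_u \le d\sum_u e_u$.
\end{proof}

\section{Auxiliary functions} \label{sec:auxiliary}

A \emph{certificate} for $d$ consists of a test function $W$, distinct irreducible polynomials $Q_0 = S, Q_1, \dots, Q_k \in \Z[x]$ that are primitive with positive leading coefficients, and weights $c_0, \dots, c_k > 0$. We require that the monic $Q_j$ have only real roots, and that
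\begin{equation} \label{eq:certificate}
    W(x) - K\one_{x < -\theta} - \sum_j c_j \log\abs{Q_j(x)} > 0
\end{equation}
for all $x \in [-d,d]$ at which no $Q_j$ vanishes. For monic $Q_j$, define
\[
    \Sigma_j = \sum_{Q_j(r) = 0} \bigl(W(r) - K\one_{r < -\theta}\bigr),
\]
and let $m_j$ be the multiplicity of $Q_j$ in the characteristic polynomial of $A$. A non-monic $Q_j$ vanishes at no eigenvalue, because eigenvalues are algebraic integers. Sums involving $m_j$ run over the monic $Q_j$ only. Finally, let $J$ be the set of indices $i$ for which $\lambda_i$ is a root of no $Q_j$, and put
\[
    \Pi_j = \prod_{i \in J} \abs{Q_j(\lambda_i)}.
\]

\begin{proposition} \label{prop:criterion}
    For every certificate, each $\Pi_j$ is a positive integer, and
    \[
        K\Bigl(\frac n2 - n_-\Bigr) \ge \rho + \sum_j m_j\Sigma_j + \sum_j c_j\log\Pi_j.
    \]
    The inequality is strict if $J \ne \emptyset$.
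\end{proposition}

\begin{proof}
    The polynomial $\prod_{i \in J}(x-\lambda_i)$ is the characteristic polynomial divided by $\prod_j Q_j^{m_j}$, so it has integer coefficients. Up to sign, $\Pi_j$ is its resultant with $Q_j$, a nonzero integer. By \cref{lem:moments},
    \[
        K\Bigl(\frac n2 - n_-\Bigr) - \rho \ge \sum_i \bigl(W(\lambda_i) - K\one_{\lambda_i < -\theta}\bigr).
    \]
    The indices outside $J$ contribute $\sum_j m_j\Sigma_j$. For $i \in J$ we apply \eqref{eq:certificate}, which is legitimate as $\abs{\lambda_i} \le d$.
\end{proof}

If $J = \emptyset$, then some $m_j$ is positive. This gives the following criterion.

\begin{corollary} \label{cor:criterion}
    If $d$ has a certificate in which $\Sigma_j > 0$ for every monic $Q_j$, then $n_- < n/2$. \qed
\end{corollary}

\section{\texorpdfstring{Lower bound when $d$ is at least $42$}{Lower bound when d is at least 42}} \label{sec:large}

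In this range the polynomial $Q_0 = S$ suffices.

\begin{proof}[Proof of \cref{thm:count} for $d \ge 42$]
    Set $D = d-\theta$, so that $N = D(d+\theta)$, and define
    \[
        B = \frac{4\theta}{d+\theta-1/5}, \qquad c = \frac{2B}{3}, \qquad \eta = 1-\Bigl(\frac{2\theta+1}{d+\theta}\Bigr)^2.
    \]
    Note that $c < 0.36$ and $\eta > 0.91$. Take $c_0 = c$, $\zeta = \xi = 0$, and
    \[
        \nu = \frac{c}{2\theta}, \qquad \gamma = \frac c2\Bigl(\log\frac{2\theta^2c}{\eta}-1\Bigr) > 0, \qquad \kappa = B+2\gamma-2\nu\theta.
    \]
    Then $\mu N = 1-B/2 < D/(d+\theta)$, so $0 < \mu < (d+\theta)^{-2}$, and \eqref{eq:admissible} holds. Also $\Sigma_0 = 4\theta^2+2\gamma-c > 0$. By \cref{cor:criterion}, it remains to prove \eqref{eq:certificate} for $W = P$.

    First let $x = -\theta-a$ with $0 < a \le D$. Then $S(x) = a(2\theta+a)$, and
    \[
        P(x)-K = (4\theta-\nu)a + a^2\bigl(1-\mu(2\theta+a)^2\bigr) - B-\gamma \ge (4\theta-\nu)a - B-\gamma.
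    \]
    Moreover $c\log S(x) \le c\log(2\theta a)+\nu a$. With $\sigma = 2\theta a$ and $\alpha = 2-c/(2\theta^2)$, minimizing over $\sigma > 0$ gives
    \[
        P(x)-K-c\log S(x) \ge \alpha\sigma - c\log\sigma - B-\gamma \ge \frac c2\log\frac{\alpha^2\eta}{2\theta^2c^3}.
    \]
    Both $\alpha$ and $\eta$ increase with $d$. The denominator is a constant multiple of $\theta^5/(\theta^2+\theta+4/5)^3$, which decreases for $\theta > 1+\sqrt5$. At $d = 42$ we have $\alpha^2\eta > 3.65 > 2\theta^2c^3$. So the right-hand side is positive.

    Next let $x = \theta+y$ with $-2\theta < y \le D$ and $y \ne 0$. Since $c\log\abs{S(x)} \le c\log(2\theta\abs y)+\nu y$, we have
    \[
        P(x)-c\log\abs{S(x)} \ge \psi(y) := y^2\bigl(1-\mu(2\theta+y)^2\bigr)+\gamma-c\log(2\theta\abs y).
    \]
    If $y \le 1$, then $\psi(y) > \eta y^2+\gamma-c\log(2\theta\abs y) \ge 0$ by the choice of $\gamma$. To handle $y \ge 1$, observe that
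    \[
        y\psi'(y) = -c+2(1-4\theta^2\mu)y^2-12\theta\mu y^3-4\mu y^4
    \]
    has at most two positive zeros by Descartes' rule of signs. It is negative at $0$, and at $1$ it is at least $2-3(1-\eta)-c > 0$. Thus on $[1,\infty)$ the function $\psi$ first increases and then decreases, and we need only check that
    \[
        \psi(D) = \frac{2\theta D}{5(d+\theta)-1} - \frac c2\log\frac{2e\eta D^2}{c}
    \]
    is positive. The first term exceeds $\frac{2\theta}{5}\cdot\frac{d-\theta}{d+\theta}$, which increases with $d$ and exceeds $1.88$ at $d = 42$. As $\eta<1$, $D < \theta^2$, and $c < 8/(3(\theta+1))$, the subtracted term is at most
    \[
        \frac{4}{3(\theta+1)}\log\frac{3e\,\theta^4(\theta+1)}{4},
    \]
    which decreases with $d$ and is less than $1.83$ at $d = 42$.
\end{proof}

\section{Products of nonzero eigenvalues} \label{sec:pdet}

For $d \in \{4,6,9\}$, our certificate has $\Sigma_1 < 0$. We make up for this by improving the bound $\Pi_1 \ge 1$. For a real symmetric matrix $M$, let $\pdet M$ be the product of the absolute values of its nonzero eigenvalues. Put $\varphi(p) = -(1-p)\log(1-p)$. This function is concave and nonnegative on $[0,1]$, and $\varphi(0) = 0$.

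\begin{lemma} \label{lem:pdet}
    Let $M$ be a symmetric integer matrix, and let $p_v$ be the diagonal entries of the orthogonal projection onto $\ker M$. Then $\log\pdet M \ge \sum_v \varphi(p_v)$.
\end{lemma}

\begin{proof}
    Let $M$ have rank $r$, and write $M = ULU^{\mathsf T}$, where $L$ is an invertible diagonal matrix of order $r$ and $U$ has orthonormal columns. Row $v$ of $U$ has squared norm $1-p_v$. For a set $T$ of $r$ rows, put $\pi(T) = (\det U_T)^2$. Applying the Cauchy--Binet formula to $U$, and to $U$ with row $v$ removed, gives
    \[
        \sum_T \pi(T) = 1 \quadand \sum_{T \not\ni v} \pi(T) = p_v.
    \]
    If $\pi(T) > 0$, then the principal minor of $M$ on $T$ is the nonzero integer $\pi(T)\det L$. By Hadamard's inequality,
    \[
        1 \le \pi(T)\pdet M \le \pdet M\prod_{v \in T}(1-p_v).
    \]
    Take logarithms, and average over $T$ with the weights $\pi(T)$.
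\end{proof}

\begin{remark}
    The distribution $\pi$ is the determinantal measure of a projection~\cite{L03}. Bounding the entropy of such a measure from below by its marginals is a known technique; see Anari, Oveis Gharan, and Vinzant~\cite{AOV18}.
\end{remark}

\begin{lemma} \label{lem:gain}
    \begin{enumerate}
        \item[(a)] If $d \in \{4,9\}$ and $M = A+\sqrt d\,I$, then $\log\pdet M \ge \log 2\cdot\dim\ker M$.
        \item[(b)] If $d = 6$ and $M = A^2+A-3I$, then $\log\pdet M \ge 0.346\dim\ker M - \sum_v (g_v/30+e_v/2)$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    We apply \cref{lem:pdet}, noting that $\sum_v p_v = \dim\ker M$.

    (a) We have $4d\,p_v \le \bigl((A-\sqrt d\,I)^2\bigr)_{vv} = d_v+d \le 2d$. So $p_v \le 1/2$, and $\varphi(p_v) \ge p_v\log 2$ by concavity.

    (b) It suffices to show that $\varphi(p_v) \ge 0.346\,p_v - g_v/30 - e_v/2$. The right-hand side is negative if $e_v \ge 1$ or $g_v \ge 12$, so assume that $d_v = 6$ and $g_v \le 10$. Since $c_{uv} \le 1+c_{uv}(c_{uv}-1)/2$, we have $t_v = \sum_{u \sim v}c_{uv} \le 6+g_v/2$. Therefore
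    \[
        (M^2)_{vv} = 9+\sum_{u \ne v}(c_{uv}+A_{uv})^2 \le 9+(30+g_v)+2t_v+6 \le 57+2g_v.
    \]
    By the Cauchy--Schwarz inequality, $9 = M_{vv}^2 \le (1-p_v)(M^2)_{vv}$. If $g_v = 0$, then $p_v \le 16/19$, and concavity gives
    \[
        \varphi(p_v) \ge \tfrac{3}{16}\log\tfrac{19}{3}\cdot p_v \ge 0.346\,p_v.
    \]
    If $2 \le g_v \le 10$, then $p_v \le 68/77$, and
    \[
        \varphi(p_v) \ge \tfrac{9}{68}\log\tfrac{77}{9}\cdot p_v \ge 0.284\,p_v \ge 0.346\,p_v-\tfrac1{15}. \qedhere
    \]
\end{proof}

\section{\texorpdfstring{Lower bound when $d$ is at most $41$}{Lower bound when d is at most 41}} \label{sec:small}

There are $33$ values of $d$ left. The following proposition is a finite numerical statement, which we verify in \cref{sec:numerics}.

\begin{proposition} \label{prop:tables}
    For each $d \le 41$ as in \cref{thm:count}, the data in \cref{tab:one,tab:two} form a certificate. We have $\Sigma_j > 0$ for every monic $Q_j$, with three exceptions:
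    \begin{center}
    \begin{tabular}{cccc}
        \toprule
        $d$ & $Q_1$ & $c_1$ & $\Sigma_1$ exceeds \\
        \midrule
        $4$ & $x+2$ & $0.45$ & $-0.202$ \\
        $6$ & $x^2+x-3$ & $0.45$ & $-0.309$ \\
        $9$ & $x+3$ & $0.5$ & $-0.330$ \\
        \bottomrule
    \end{tabular}
    \end{center}
    Moreover, for $d = 4$ and $Q_2 = x-1$ we have $\Sigma_2 > 0.89$, and for $d = 6$ we have $\mu > 0.016$.
\end{proposition}

\begin{proof}[Proof of \cref{thm:count} for $d \le 41$]
    If $d \notin \{4,6,9\}$, we are done by \cref{prop:tables,cor:criterion}. So let $d \in \{4,6,9\}$. The kernel of $Q_1(A)$ has dimension $m_1\deg Q_1$. By \cref{lem:gain},
    \[
        c_1\log\pdet Q_1(A) \ge \beta m_1-\rho, \qquad\text{where } \beta = \begin{cases} 0.45\log 2 > 0.311 & \text{if } d = 4, \\ 0.45\cdot 0.346\cdot 2 > 0.311 & \text{if } d = 6, \\ 0.5\log 2 > 0.346 & \text{if } d = 9. \end{cases}
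    \]
    For $d = 6$ we used $c_1/30 < \mu$ and $c_1/2 < 1/4$. In each case $\Sigma_1+\beta > 0$.

    For $j \ne 1$, let $R_j$ be the product of $\abs{Q_1(r)}$ over the roots $r$ of $Q_j$. Then $\pdet Q_1(A) = \Pi_1\prod_{j \ne 1}R_j^{m_j}$, and \cref{prop:criterion} yields
    \[
        K\Bigl(\frac n2-n_-\Bigr) \ge m_1(\Sigma_1+\beta)+\sum_{j \ne 1}m_j(\Sigma_j-c_1\log R_j),
    \]
    with strict inequality if $J \ne \emptyset$. For the polynomials in the tables, $R_j = 1$ except when $d = 4$ and $Q_j = x-1$. In that case $c_1\log R_j = 0.45\log 3 < 0.5 < \Sigma_j$. So every $m_j$ has a positive coefficient. Since $J \ne \emptyset$ or some $m_j$ is positive, we conclude that $n_- < n/2$.
\end{proof}

\section{Concluding remarks} \label{sec:remarks}

By compactness, the left-hand side of \eqref{eq:certificate} is bounded away from zero. So for each $d$ in \cref{thm:count}, the proof gives $\varepsilon_d > 0$ such that $n_- \le (1/2-\varepsilon_d)n$. For $d = 4$ there is little room to improve this, since four of the nine eigenvalues of $K_3 \mathbin{\square} K_3$ equal $-2$.

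We have not determined which graphs attain the bound in \cref{thm:main}. In particular, we leave open the conjecture in \cite{AJZ26} that for $d = 4$ the bound drops to $\sqrt2$ once disjoint unions of incidence graphs of the projective plane of order $3$ are excluded.

\appendix

\section{The certificates} \label{sec:numerics}

The parameters in \cref{tab:one,tab:two} are exact decimals, and $\mu$ is computed from \eqref{eq:mu}. An entry $c\,[Q]$ denotes the polynomial $Q$ with weight $c$. The entries are listed in the order $Q_1, Q_2, \dots$, and $c_0$ is the weight of $S$. Each line of parameters determines one polynomial $P$, for which we put
\[
    F(x) = P(x)-K\one_{x<-\theta}-\sum_j c_j\log\abs{Q_j(x)}.
\]
The columns $F_-$ and $F_+$ give lower bounds for $F$ on $[-d,-\theta)$ and on $(-\theta,d]$, respectively. The numbers in parentheses locate the lowest local minimum approximately, by the value of $S(x)$ in the column $F_-$ and by the value of $x-\theta$ in the column $F_+$.

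\begin{table}[p]
\centering
\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{rllllp{5.6cm}ll}
\toprule
$d$ & $\kappa$ & $\gamma$ & $\zeta$ & $c_0$ & further polynomials & $F_-$ & $F_+$ \\
\midrule
6 & 3.026 & .891 & .12 & .48 & $.45\,[x^2+x-3]$ & .007 (.65) & .003 (.58) \\
7 & 3.039 & .963 & .036 & .39 & $.35\,[2x+5]$ & .005 (.09) & .004 (.52) \\
9 & 3.596 & 1.287 & .016 & .42 & $.5\,[x+3]$, $.1\,[x^2-x-11]$ & .013 (.25) & .007 (.50) \\
11 & 1.98 & .524 & .049 & .33 & $.2\,[x^2+x-7]$ & .005 (.37) & .004 (.43) \\
12 & 2.835 & .955 & .06 & .68 & $.2\,[x^2+x-8]$ & .008 (.21) & .008 ($-.55$) \\
13 & 2.9 & 1 & .015 & .42 & $.25\,[2x+7]$ & .05 (.47) & .028 (.50) \\
16 & 3.106 & 1.15 & .015 & .5 & $.33\,[x+4]$ & .006 (.21) & .005 (.54) \\
18 & 2.24 & .737 & .034 & .34 & $.165\,[x^2+x-13]$, $.05\,[x^2+2x-9]$ & .004 (.26) & .003 ($-.41$) \\
19 & 2.235 & .74 & .028 & .47 & $.14\,[x^2+x-14]$ & .008 (.15) & .009 (.50) \\
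20 & 2.325 & .795 & .024 & .49 & $.06\,[x^2+x-15]$, $.07\,[2x^2+x-34]$,\newline $.035\,[2x^2-x-43]$ & .002 (.25) & .002 ($-.64$) \\
21 & 2.75 & 1 & .008 & .4 & $.2\,[2x+9]$ & .04 (.11) & .04 (.48) \\
22 & 1.915 & .6065 & .0028 & .45 & $.05\,[2x^2-x-47]$, $.035\,[2x^2+x-38]$ & .001 (.14) & .0008 ($-.59$) \\
24 & 1.632 & .4785 & $-.0027$ & .345 & $.07\,[x^2-x-28]$ & .001 (.12) & .001 (.43) \\
25 & 2.78 & 1.055 & .008 & .44 & $.25\,[x+5]$ & .012 (.19) & .006 ($-.49$) \\
27 & 1.866 & .611 & .016 & .31 & $.09\,[x^2+x-21]$, $.04\,[x^2+2x-16]$ & .002 (.19) & .001 (.40) \\
28 & 1.83 & .595 & .014 & .37 & $.09\,[x^2+x-22]$ & .009 (.12) & .01 (.44) \\
29 & 1.838 & .605 & .027 & .35 & $.05\,[x^2+x-23]$, $.07\,[2x^2+x-51]$ & .005 (.22) & .004 (.40) \\
30 & 1.646 & .514 & .018 & .37 & $.06\,[2x^2+x-53]$ & .004 (.13) & .003 (.43) \\
31 & 2.7 & 1.025 & .005 & .35 & $.2\,[2x+11]$ & .05 (.10) & .03 ($-.43$) \\
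32 & 1.657 & .528 & $-.005$ & .4 & $.035\,[2x^2-x-68]$ & .003 (.15) & .002 (.41) \\
33 & 1.794 & .601 & .007 & .3 & $.07\,[3x+17]$, $.02\,[3x^2+x-91]$ & .002 (.19) & .001 (.40) \\
34 & 1.99 & .701 & $-.0015$ & .45 & $.06\,[x^2-x-39]$ & .004 (.33) & .002 (.48) \\
35 & 1.555 & .488 & $-.0034$ & .3 & $.07\,[x^2-x-40]$ & .006 (.25) & .005 (.39) \\
36 & 2.49 & .955 & .004 & .38 & $.2\,[x+6]$ & .011 (.17) & .009 (.46) \\
38 & 1.64 & .541 & .0038 & .39 & $.02\,[x^2+2x-25]$ & .004 (.25) & .002 (.46) \\
39 & 1.6 & .52 & .008 & .32 & $.06\,[x^2+x-32]$ & .012 (.11) & .013 ($-.40$) \\
40 & 1.4177 & .4372 & .0025 & .362 & none & .0004 (.18) & .0004 (.44) \\
41 & 1.404 & .433 & .0024 & .357 & none & .001 (.18) & .0005 (.44) \\
\bottomrule
\end{tabular}
\caption{Certificates in which $W$ is a single polynomial. Here $\xi = \nu = 0$.} \label{tab:one}
\end{table}

\begin{table}[p]
\centering
\small
\begin{tabular}{rllp{10.5cm}}
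\toprule
$d$ & $\kappa$ & $c_0$ & further polynomials \\
\midrule
4 & 3.26 & .65 & $.45\,[x+2]$, $.13\,[x-1]$, $.11\,[x^2-x-5]$ \\
8 & 2.82 & .67 & $.135\,[x^2-x-10]$, $.06\,[x^4-15x^2-3x+48]$ \\
14 & 2.333 & .52 & $.04\,[x^2-x-17]$, $.021\,[2x^2-x-30]$, $.025\,[2x^2+x-23]$,\newline $.035\,[x^4-26x^2-3x+158]$, $.018\,[2x^4-53x^2-5x+333]$ \\
15 & 1.993 & .44 & $.11\,[x^2-x-18]$, $.035\,[2x^2+x-25]$ \\
23 & 2.034 & .49 & $.08\,[x^2-x-27]$ \\
\bottomrule
\end{tabular}

\medskip

\begin{tabular}{rrllllll}
\toprule
$d$ & $t$ & $\gamma$ & $\zeta$ & $\xi$ & $\nu$ & $F_-$ & $F_+$ \\
\midrule
4 & 4 & .87 & .15 & $-.12$ & 0 & .021 (.31) & .014 (.66) \\
  & 2 & .75 & .203 & .138 & $-.2$ & .17 (at $x=-4$) & .011 (.55) \\
8 & 8 & .861 & .0155 & $-.06$ & 0 & .005 (.19) & .005 (.60) \\
  & 6 & .761 & .0293 & .06 & $-.08$ & .011 (.73) & .003 (.53) \\
14 & 14 & .74 & .0125 & $-.021$ & 0 & .002 (.21) & .002 (.76) \\
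  & 12 & .683 & .0172 & .0289 & $-.031$ & .002 (.50) & .002 (.42) \\
15 & 16 & .688 & .002 & $-.035$ & .019 & .009 (.13) & .005 (.53) \\
  & 14 & .608 & .008 & .026 & 0 & .005 (.48) & .005 (.45) \\
23 & 24 & .745 & $-.003$ & $-.02$ & .012 & .005 (.17) & .003 ($-.55$) \\
  & 22 & .686 & $-.002$ & .0145 & 0 & .002 (.18) & .001 ($-.49$) \\
\bottomrule
\end{tabular}
\caption{Certificates in which $W$ is the minimum of two polynomials.} \label{tab:two}
\end{table}

\begin{proof}[Proof of \cref{prop:tables}]
    The listed polynomials are primitive and irreducible. All their roots are real, except for two roots of the last polynomial for $d = 14$. In every line, $1+\zeta-\xi\theta > 0.87$ and $0 < (2d+1)\mu < 0.49$, so \eqref{eq:admissible} holds. For $d = 6$ we have $\mu = 0.498/31$.

    \medskip\noindent\emph{The numbers $\Sigma_j$.} Evaluating $W$ at the roots gives $\Sigma_j > 0.1$ for every monic $Q_j$ other than the following, whose values are rounded to four decimals.
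    \begin{center}
    \begin{tabular}{c|cccccc}
        $d$ & $4$ & $4$ & $6$ & $9$ & $11$ & $16$ \\
        $Q_j$ & $x+2$ & $x^2-x-5$ & $x^2+x-3$ & $x+3$ & $x^2+x-7$ & $x+4$ \\
        \hline
        $\Sigma_j$ & $-.2017$ & $.0366$ & $-.3086$ & $-.3294$ & $.0057$ & $.0403$
    \end{tabular}
    \end{center}
    For $d = 4$ we also have $\Sigma_2 = W(1) > 0.89$.

    \medskip\noindent\emph{Inequality \eqref{eq:certificate}.} We must show that $F > 0$ for each of the $38$ lines. Let $q$ be the total number of real roots of $Q_0, \dots, Q_k$. These roots include $-\theta$, and they cut $\mathbb{R}$ into $q+1$ open intervals on which $F$ is smooth. The function $F$ tends to $+\infty$ at each root, and to $-\infty$ as $x \to \pm\infty$. So its minimum on $[-d,d]$ is attained at $\pm d$ or at a local minimum.

    Suppose that $d \ne 14$. Then $F' = P'-\sum_j c_jQ_j'/Q_j$ has a numerator of degree $q+3$. A local minimum in each of the $q+1$ intervals, together with the local maximum that must then lie in each of the two unbounded intervals, accounts for all its zeros. Hence once one local minimum has been located in each interval, there are no others.

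    For $d = 14$, the two non-real roots $r$ and $\bar r$ satisfy $\abs{x+\theta} \le 1.4\abs{x-r}$ for all real $x$, and their weight is $0.018$. Their contributions to $F''$ and $F'''$ are therefore smaller in absolute value than that of the root $-\theta$, whose weight is $0.52$. Both polynomials $P$ are convex between the extreme real roots, and have $P''' > 0$ to the left of them and $P''' < 0$ to the right. So $F'' > 0$ on the bounded intervals, and $F'''$ has constant sign on each unbounded one. Again there is at most one local minimum in each interval.

    It remains to evaluate $F$ at $\pm d$ and at one point in each interval, namely its local minimum. Doing so gives the positive lower bounds in the columns $F_-$ and $F_+$. As an example, for $d = 4$ the points of division are $-2$, $(1-\sqrt{21})/2$, $-\sqrt3$, $1$, $\sqrt3$, and $(1+\sqrt{21})/2$. The values at the two endpoints and the seven local minima are, approximately:
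    \begin{center}
    \small
    \begin{tabular}{cc|ccccccccc}
        $t=4$ & $x$ & $-4$ & $-2.06$ & $-1.819$ & $-1.772$ & $.82$ & $1.21$ & $2.39$ & $3.12$ & $4$ \\
              & $F$ & $25.3$ & $1.68$ & $.022$ & $.046$ & $.076$ & $.022$ & $.015$ & $.15$ & $.063$ \\
        \hline
        $t=2$ & $x$ & $-4$ & $-2.13$ & $-1.837$ & $-1.772$ & $.88$ & $1.27$ & $2.28$ & $2.95$ & $4$ \\
              & $F$ & $.179$ & $.98$ & $.32$ & $.50$ & $.29$ & $.013$ & $.011$ & $.43$ & $.134$
    \end{tabular}
    \end{center}
    Since $F > 0$ for every line, \eqref{eq:certificate} holds for $W$ in every case.
\end{proof}

\end{document}
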